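\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3.5cm, right=2.5cm, left=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\nul}{{\rm nul}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Harmonic maps with least Morse index]{A short proof of the classification of harmonic maps from $\Sp^{2n+1}$ into $\CP^n$ with least Morse index}
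\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wang and Zhang showed that a non-constant harmonic map $\Sp^{2n+1}\to\CP^n$ has Morse index $2n+2$ exactly when it is, up to an isometry of the sphere, the Hopf map followed by a holomorphic map of degree one, and that its nullity is then $3n^2+5n$. We give a short proof of both statements. We extend eigensections of the Jacobi operator to homogeneous Jacobi fields on $\C^{n+1}\setminus\{0\}$ and differentiate them once in $\bar z$. A single pointwise Bochner identity then determines the index and the nullity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-constant harmonic map from the round sphere $\Sp^m$, $m\ge3$, is unstable by a theorem of Xin \cite{Xin80}, and El Soufi \cite{ElSoufi} proved that its Morse index is at least $m+1$. This paper concerns the case of equality for maps $\Sp^{2n+1}\to\CP^n$, $n\ge1$. The model is the Hopf map $\pi(z)=[z]$. For $n=1$ there are two basic results.

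\medskip
\noindent{\bf Theorem A} (Urakawa \cite{Urakawa}). {\it For $\pi:\Sp^3\to\CP^1$ one has $\ind(\pi)=4$ and $\nul(\pi)=8$.}

\medskip
\noindent{\bf Theorem B} (Rivi\`ere \cite{Riviere}). {\it Every harmonic map $\Sp^3\to\CP^1$ of index $4$ becomes, after an isometry of the domain, a holomorphic function of $\pi$.}

\medskip
The complete answer in all dimensions was found by Chen, Wang and Zhang. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{CWZ}}]\label{thm:main}
For a smooth non-constant harmonic map $u:\Sp^{2n+1}\to\CP^n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\ind(u)=2n+2$;
\item[(ii)] $u=h\circ\pi\circ\Xi$ for an isometry $\Xi$ of $\Sp^{2n+1}$ and a holomorphic map $h:\CP^n\to\CP^n$ of degree one.
\end{enumerate}
\end{theorem}

Several parts of this theorem have other proofs. The factorization through $\pi$ was also obtained by Surkov \cite{Surkov}, who allows spheres and projective spaces of arbitrary dimensions, and by Lara \cite{Lara}. The index and nullity of $\pi$ itself were computed by Gutwein--Langlais \cite{GL} and, using representation theory, by Lara \cite{Lara}. For $n=1$, Loubeau--Slobodeanu \cite{LS} showed that $h\circ\pi$ has index $4\deg h$ and nullity $8\deg h$. The hard implication is (ii)$\Rightarrow$(i) for $n\ge2$, because $h$ need not be an isometry. The only earlier proof of it that we know is the one in \cite{CWZ}.

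As in \cite{CWZ}, Theorem~\ref{thm:main} is obtained from three statements.

\begin{theorem}\label{thm:factor}
A non-constant harmonic map $u:\Sp^{2n+1}\to\CP^n$ of index $2n+2$ has the form $h\circ\pi\circ\Xi$, with $\Xi$ an isometry and $h:\CP^n\to\CP^n$ holomorphic.
\end{theorem}

\begin{theorem}\label{thm:degree}
If $h:\CP^n\to\CP^n$ is holomorphic of algebraic degree $d\ge1$, then
\[
\ind(h\circ\pi)\ge 2(n+1)\binom{n+d-1}{n}.
\]
\end{theorem}

\begin{theorem}\label{thm:index}
If $h:\CP^n\to\CP^n$ is holomorphic of degree one, then $\ind(h\circ\pi)=2n+2$ and $\nul(h\circ\pi)=3n^2+5n$.
\end{theorem}

Isometries of the domain preserve the index, and the binomial coefficient exceeds $1$ when $d\ge2$. Hence Theorems~\ref{thm:factor} and~\ref{thm:degree} give (i)$\Rightarrow$(ii), and Theorem~\ref{thm:index} gives (ii)$\Rightarrow$(i).

The main simplification is in Theorem~\ref{thm:index}. In \cite{CWZ} the second variation is rewritten with the Sasakian structure and split into Fourier modes along the Hopf fibres. The mode $-1$ is handled by an $L^2$-estimate for bundle-valued $(n,1)$-forms. The modes $\le-2$ are handled by averaging over all hyperplanes of $\CP^n$ and applying the Bochner--Kodaira--Nakano identity on each hyperplane. The nullity requires a further analysis of the equality case in this average.

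We replace these three arguments by one. An eigensection of the Jacobi operator is the restriction of a homogeneous Jacobi field $V$ on the flat space $\C^{n+1}\setminus\{0\}$. Its derivatives in $\bar z_0,\dots,\bar z_n$ are sections of the same bundle, their homogeneity is lower by one, and they satisfy the Jacobi equation up to a curvature term with a sign. They can therefore be used as test sections. If the homogeneity of $V$ exceeds the least possible one by less than $1$, they must vanish, so $V$ is holomorphic (Proposition~\ref{prop:gap}). This gives the index. The borderline case gives the nullity.

The following ideas are borrowed. The proof of Theorem~\ref{thm:factor} uses Rivi\`ere's test sections and follows the plan of \cite{CWZ,Surkov,Lara}; we only shorten the computations. Theorem~\ref{thm:degree} comes from counting holomorphic sections, as in \cite{CWZ}. Lemma~\ref{lem:weight} is the second variation formula of \cite[Section 4]{CWZ} (see also \cite[Proposition 1]{LS}) with a shorter proof. The sign in Lemma~\ref{lem:bochner} is the Nakano semi-positivity of $T\CP^n$, which \cite{CWZ} uses for the mode $-1$. Finally, applying a Bochner formula to the derivative of a homogeneous solution is a known technique for harmonic functions on K\"ahler cones; see Conlon--Hein \cite{CH} and Hein--Sun \cite{HS}. Our contribution is its use for Jacobi fields in Sections~\ref{sec:index} and~\ref{sec:nullity}. No result of these papers is assumed. We use only the textbook facts recalled in Section~\ref{sec:prelim}.

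\medskip
\noindent\textit{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and passes from the sphere to the cone. Theorems~\ref{thm:factor} and~\ref{thm:degree} are proved in Sections~\ref{sec:factor} and~\ref{sec:degree}. The index in Theorem~\ref{thm:index} is computed in Section~\ref{sec:index} and the nullity in Section~\ref{sec:nullity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The curvature and the Jacobi operator}
We give $\CP^n$ the Fubini--Study metric of holomorphic sectional curvature $4$. Its real tangent spaces are regarded as complex vector spaces, with $i$ acting as the complex structure. We write $(\cdot,\cdot)$ for the Hermitian metric, linear in the first variable, whose real part is the Riemannian metric. All tensor products are over $\C$ and carry the induced Hermitian metric. In this notation the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is
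\begin{equation}\label{eq:curv}
R(X,Y)=\Theta(X,Y)-\Theta(Y,X),\qquad \Theta(X,Y)Z:=(X,Y)Z+(Z,Y)X .
\end{equation}
Note that $\Theta(X,Y)Z$ is complex linear in $X$ and $Z$, and antilinear in $Y$.

For a harmonic map $u:\Sp^{2n+1}\to\CP^n$, the Jacobi operator and the index form on sections of $u^*T\CP^n$ are (see \cite{Xin96})
\[
Lw=\nabla^*\nabla w-\sum_j R(w,\rd u(e_j))\rd u(e_j),\qquad I(w)=\Re\int(Lw,w),
\]
where $\{e_j\}$ is an orthonormal frame. Integrals and $L^2$-norms $\|\cdot\|$ are taken over $\Sp^{2n+1}$ unless stated otherwise. The operator $L$ is elliptic and self-adjoint. The index is the real dimension of the sum of its negative eigenspaces, and the nullity is the real dimension of its kernel.

\subsection{Homogeneous Jacobi fields}
Extend $u$ to $\R^{2n+2}\setminus\{0\}$ by $U(x)=u(x/|x|)$. Then $U$ is harmonic. Let $\{\epsilon_\alpha\}$ be the standard basis of $\R^{2n+2}$, and put $U_\alpha=\rd U(\epsilon_\alpha)$ and $\nabla_\alpha=\nabla_{\epsilon_\alpha}$. The Jacobi operator of $U$ is
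\[
\cL V=-\sum_\alpha\big(\nabla_\alpha\nabla_\alpha V+R(V,U_\alpha)U_\alpha\big).
\]
Since $U$ is constant on rays, we may call a section $V$ of $U^*T\CP^n$ \emph{$\gamma$-homogeneous} if $V(tx)=t^\gamma V(x)$ for all $t>0$. For such a section, polar coordinates give
\begin{equation}\label{eq:cone}
\cL V=LV-\gamma(\gamma+2n)V\qquad\text{on }\Sp^{2n+1}.
\end{equation}
Here and below we use the same letter for a section and its restriction to the sphere. Thus restriction identifies
\[
\cJ_\gamma:=\{V \mid V\text{ is $\gamma$-homogeneous and }\cL V=0\}
\]
with the kernel of $L-\gamma(\gamma+2n)$. This gives a well-known quick proof of El Soufi's bound (see for instance \cite{Li}).

\begin{lemma}[\cite{ElSoufi}]\label{lem:ES}
If $u$ is non-constant, the $2n+2$ sections $U_\alpha$ lie in $\cJ_{-1}$ and are linearly independent over $\R$. In particular they are eigensections of $L$ with eigenvalue $1-2n$.
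\end{lemma}

\begin{proof}
The translates $U(\cdot+t\epsilon_\alpha)$ are harmonic. Differentiating in $t$ gives $\cL U_\alpha=0$, and $U_\alpha$ is $(-1)$-homogeneous. Suppose that $\rd U(a)\equiv0$ for a vector $a\ne0$. For $x\notin\R a$ we get $U(x)=U(x+ta)=U(a+x/t)\to U(a)$ as $t\to\infty$. Then $U$ is constant, a contradiction.
\end{proof}

\subsection{Holomorphic self-maps of \texorpdfstring{$\CP^n$}{CPn}}
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ on $\C^{n+1}$. It has dimension $\binom{n+k}{n}$ for $k\ge0$ and is zero for $k<0$. A non-constant holomorphic map $h:\CP^n\to\CP^n$ is given by $n+1$ elements of $\cP_d$ with no common zero except the origin, where $d\ge1$ is the algebraic degree. Its topological degree is $d^n$, so ``degree one'' is unambiguous. As $d^n\neq0$, the Jacobian of $h$ is not identically zero, and $\rd h$ is invertible on a dense open set.

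We shall use the Euler sequence $0\to\cO\to\cO(1)^{\oplus(n+1)}\to T\CP^n\to0$ and the facts
\begin{equation}\label{eq:coh}
H^0(\CP^n,\cO(k))=\cP_k\quad(k\in\Z),\qquad H^1(\CP^n,\cO(k))=0\quad(k\ge-n);
\end{equation}
see \cite[Chapter I, \S1]{OSS}. The next lemma is needed twice. It involves no metric.

\begin{lemma}\label{lem:sym}
Let $U(z)=h([z])$, with $h:\CP^n\to\CP^n$ holomorphic and non-constant. If a symmetric tensor $G\in\C^{n+1}\otimes\C^{n+1}$ satisfies $(\rd U_z\otimes\rd U_z)G=0$ for all $z\neq0$, then $G=0$.
\end{lemma}

\begin{proof}
For a dense set of points $z$ we have $\ker\rd U_z=\C z$. At such a point, any complex linear form $\ell$ with $\ell(z)=0$ factors through $\rd U_z$, and hence $G(\ell,\ell)=0$. By continuity, $G(\ell,\ell)=0$ whenever $\ell(z)=0$ for some $z\ne0$. Since $n\ge1$, every $\ell$ has this property.
\end{proof}

\section{Proof of Theorem \ref{thm:factor}}\label{sec:factor}

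\begin{proof}[Proof of Theorem~\ref{thm:factor}]
By Lemma~\ref{lem:ES} and the assumption on the index, $K={\rm span}_\R\{U_\alpha\}$ is the sum of all negative eigenspaces of $L$. Hence the form $Q(w)=I(w)+(2n-1)\|w\|^2$ is non-negative and vanishes exactly on $K$.

\smallskip
\noindent{\bf Step 1.} We show that $iK=K$ and $\sum_\alpha U_\alpha\otimes U_\alpha=0$. By \eqref{eq:curv},
\[
(R(w,X)X,w)=|w|^2|X|^2+|(w,X)|^2-2(X,w)^2 .
\]
When $w$ is replaced by $iw$, the last term changes sign, while the other two terms and $|\nabla w|^2$ do not change. The radial derivative of $U$ vanishes, so the trace in $L$ may be taken over $\{\epsilon_\beta\}$. Therefore $Q(iw)=Q(w)-4\Re\int\sum_\beta(U_\beta,w)^2$. Taking $w=U_\alpha$ and summing, we find
\[
0\le\sum_\alpha Q(iU_\alpha)=-4\Re\int\sum_{\alpha,\beta}(U_\beta,U_\alpha)^2=-4\int\Big|\sum_\alpha U_\alpha\otimes U_\alpha\Big|^2 .
\]
So every $Q(iU_\alpha)$ vanishes, and so does the last integrand.

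\smallskip
\noindent{\bf Step 2.} The map $a\mapsto\rd U(a)$ is an isomorphism from $\R^{2n+2}$ onto $K$. It pulls multiplication by $i$ back to a constant complex structure $S$ on $\R^{2n+2}$, that is,
\[
\rd U(Sa)=i\,\rd U(a)\qquad\text{for all }a\in\R^{2n+2}.
\]
Thus $U$ is holomorphic with respect to $S$. From $\rd U_x(x)=0$ we get $\rd U_x(Sx)=0$, so $U$ is constant on punctured complex lines. It therefore descends to a non-constant holomorphic map from the projective space of $(\R^{2n+2},S)\cong\C^{n+1}$ to $\CP^n$.

\smallskip
\noindent{\bf Step 3.} We show that $S$ is orthogonal. Consider $G=\sum_\alpha\epsilon_\alpha\otimes\epsilon_\alpha$ in the complex tensor square of $(\R^{2n+2},S)$. Step 1 says that $(\rd U\otimes\rd U)G=0$, so $G=0$ by Lemma~\ref{lem:sym}. For $v\in\R^{2n+2}$, the form $\ell(x)=v\cdot x-i\,v\cdot Sx$ is complex linear with respect to $S$, and
\[
0=\Re G(\ell,\ell)=\Re\sum_\alpha\ell(\epsilon_\alpha)^2=|v|^2-|S^{T}v|^2 .
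\]
Hence $S$ is orthogonal, and there is a linear isometry $\Xi:\R^{2n+2}\to\C^{n+1}$ with $\Xi S=i\,\Xi$. By Step 2, $U(\Xi^{-1}z)=h([z])$ for a holomorphic map $h$, which means $u=h\circ\pi\circ\Xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

From now on $u=h\circ\pi$, where $h$ is holomorphic of algebraic degree $d\ge1$. The extension $U(z)=h([z])$ is a holomorphic map between K\"ahler manifolds, so $U$ and $u$ are harmonic.

\subsection{The Jacobi operator in complex coordinates}
Write $z_j=x_j+iy_j$ for $0\le j\le n$, and set
\[
W_j=\frac{\partial U}{\partial x_j},\qquad D_j=\tfrac12(\nabla_{x_j}-i\nabla_{y_j}),\qquad \bar D_j=\tfrac12(\nabla_{x_j}+i\nabla_{y_j}).
\]
Then $\partial U/\partial y_j=iW_j$. A section $V$ of $U^*T\CP^n$ is holomorphic if and only if $\bar D_jV=0$ for all $j$.

\begin{lemma}\label{lem:comm}
We have
\[
[\bar D_j,\bar D_l]=0,\qquad [D_j,\bar D_l]=\Theta(W_j,W_l),\qquad \cL=-4\sum_jD_j\bar D_j .
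\]
\end{lemma}

\begin{proof}
For constant vectors $a,b$ we have $[\nabla_a,\nabla_b]=R(\rd U(a),\rd U(b))$. By \eqref{eq:curv},
\[
R(iX,iY)=R(X,Y),\qquad iR(X,iY)=-iR(iX,Y)=\Theta(X,Y)+\Theta(Y,X).
\]
Expanding the two commutators gives the first two formulas. It follows that
\[
\nabla_{x_j}^2+\nabla_{y_j}^2=2(D_j\bar D_j+\bar D_jD_j)=4D_j\bar D_j-2\Theta(W_j,W_j).
\]
Also $R(V,W_j)W_j+R(V,iW_j)iW_j=2\Theta(W_j,W_j)V$ by \eqref{eq:curv}. Adding these identities gives the third formula.
\end{proof}

In particular $\cL$ and $L$ are complex linear, and holomorphic sections are Jacobi fields.

\subsection{Dimension counting}
For $k\in\Z$, let $\cH_k$ be the space of holomorphic sections with $V(\lambda z)=\lambda^kV(z)$ for all $\lambda\in\C\setminus\{0\}$. Then $\cH_k\subset\cJ_k$, and $\cH_k=H^0(\CP^n,h^*T\CP^n\otimes\cO(k))$.

If $V\ne0$ is holomorphic and $\gamma$-homogeneous, then $\gamma\in\Z$ and $V\in\cH_\gamma$. Indeed, $\lambda\mapsto V(\lambda z)\in T_{U(z)}\CP^n$ is holomorphic on $\C\setminus\{0\}$ and equals $\lambda^\gamma V(z)$ for $\lambda>0$.

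Pulling the Euler sequence back by $h$ and twisting by $\cO(k)$ gives
\[
0\to\cO(k)\to\cO(k+d)^{\oplus(n+1)}\to h^*T\CP^n\otimes\cO(k)\to0 .
\]
Hence, by \eqref{eq:coh},
\begin{equation}\label{eq:dim}
\dim_\C\cH_k=(n+1)\dim_\C\cP_{k+d}-\dim_\C\cP_k\qquad\text{for }k\ge-n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The space $\cH_{-1}\subset\cJ_{-1}$ consists of eigensections with eigenvalue $1-2n<0$. By \eqref{eq:dim} its real dimension is $2(n+1)\binom{n+d-1}{n}$.
\end{proof}

\section{Proof of Theorem \ref{thm:index}: index part}\label{sec:index}

The degree $d\ge1$ remains arbitrary until the end of this section.

\subsection{Two identities}
A section has \emph{weight} $k\in\Z$ if $V(e^{i\theta}z)=e^{ik\theta}V(z)$ for all $\theta$. Since $u$ is invariant under the circle action, $L$ commutes with this action. Each eigenspace of $L$, and hence each $\cJ_\gamma$, is therefore spanned by sections having a weight.

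\begin{lemma}\label{lem:weight}
If $V$ has weight $k$ and is $k$-homogeneous, then
\[
I(V)=k(k+2n)\|V\|^2+4\sum_j\|\bar D_jV\|^2 .
\]
\end{lemma}

\begin{proof}
We have $V(\lambda z)=\lambda^kV(z)$, and differentiating in $\bar\lambda$ gives $\sum_j\bar z_j\bar D_jV=0$. So the complex vector field $\sum_j(\bar D_jV,V)\,\partial/\partial z_j$ is tangent to all spheres centred at the origin. By Lemma~\ref{lem:comm} its Euclidean divergence is
\[
\sum_j|\bar D_jV|^2-\tfrac14(\cL V,V).
\]
This function has integral zero over every shell $\{1\le|z|\le\rho\}$, and hence over the unit sphere. Now apply \eqref{eq:cone}.
\end{proof}

Every section on the sphere has a $k$-homogeneous extension, so
\begin{equation}\label{eq:weight}
I(w)+n^2\|w\|^2\ge(k+n)^2\|w\|^2\qquad\text{for every $w$ of weight $k$.}
\end{equation}
Thus all eigenvalues of $L$ are at least $-n^2$. Each of them equals $\gamma(\gamma+2n)=(\gamma+n)^2-n^2$ for a unique $\gamma\ge-n$, and $\gamma$ increases with the eigenvalue. Let $\gamma_0\ge-n$ correspond to the least eigenvalue. Then
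\begin{equation}\label{eq:bottom}
I(w)+n^2\|w\|^2\ge(\gamma_0+n)^2\|w\|^2\qquad\text{for every }w .
\end{equation}

\begin{lemma}\label{lem:bochner}
Let $\cL V=0$ and put $V_j=\bar D_jV$. Then at every point
\[
\sum_l(\cL V_l,V_l)=-2|T|^2,\qquad\text{where}\quad T=\sum_j(W_j\otimes V_j+V_j\otimes W_j).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comm},
\[
\cL V_l=-4\sum_jD_j\bar D_l\bar D_jV=\bar D_l\cL V-4\sum_j\Theta(W_j,W_l)V_j=-4\sum_j\Theta(W_j,W_l)V_j .
\]
By the definition of $\Theta$,
\[
\sum_{j,l}\big(\Theta(W_j,W_l)V_j,V_l\big)=\sum_{j,l}\big\{(W_j,W_l)(V_j,V_l)+(V_j,W_l)(W_j,V_l)\big\}=\Big(T,\sum_lW_l\otimes V_l\Big).
\]
The right-hand side is $\frac12|T|^2$ because $T$ is symmetric.
\end{proof}

\subsection{The spectral gap}

\begin{proposition}\label{prop:gap}
If $\gamma_0\le\gamma<\gamma_0+1$, then every $V\in\cJ_\gamma$ is holomorphic.
\end{proposition}

\begin{proof}
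Otherwise there is a non-holomorphic $V\in\cJ_\gamma$ of some weight $k$. Put $\nu=\gamma+n\ge0$. On the sphere $(L+n^2)V=\nu^2V$, so \eqref{eq:weight} gives $\nu\ge|k+n|$.

The sections $V_j=\bar D_jV$ are $(\gamma-1)$-homogeneous, have weight $k+1$, and are not all zero. Lemma~\ref{lem:bochner} and \eqref{eq:cone} give
\[
\sum_j\big(I(V_j)+n^2\|V_j\|^2\big)\le(\nu-1)^2\sum_j\|V_j\|^2 .
\]
Comparing with \eqref{eq:bottom} and \eqref{eq:weight}, we obtain
\[
|\nu-1|\ge\gamma_0+n\qquad\text{and}\qquad|\nu-1|\ge|k+n+1| .
\]
If $\nu\ge1$, the first inequality says that $\gamma\ge\gamma_0+1$, which is excluded. If $\nu<1$, then $k=-n$, since $k$ is an integer with $|k+n|\le\nu$. The second inequality then forces $\nu=0$, that is, $\gamma=k$. But then $V$ is $k$-homogeneous with $I(V)=k(k+2n)\|V\|^2$, so it is holomorphic by Lemma~\ref{lem:weight}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the index formula in Theorem~\ref{thm:index}]
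Let $d=1$. By \eqref{eq:dim}, $\cH_k=0$ for $-n\le k\le-2$, and $\dim_\C\cH_{-1}=n+1$. The non-zero space $\cJ_{\gamma_0}$ consists of holomorphic sections by Proposition~\ref{prop:gap}, so $\gamma_0\ge-1$. Since $\cH_{-1}\neq0$, we have $\gamma_0=-1$.

The negative eigenvalues of $L$ thus correspond to $\gamma\in[-1,0)$. By Proposition~\ref{prop:gap} again, the corresponding Jacobi fields are holomorphic, so they lie in $\cH_{-1}$. Hence
\[
\ind(u)=\dim_\R\cH_{-1}=2n+2. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For $n=1$ and any $d\ge1$ we have $\gamma_0=-1$, because $\gamma_0\ge-n$ and $\cH_{-1}\ne0$. The same argument then gives $\ind(u)=\dim_\R\cH_{-1}=4d$, which is the index formula of \cite{LS}.
\end{remark}

\section{Proof of Theorem \ref{thm:index}: nullity part}\label{sec:nullity}

\begin{proof}[Proof of the nullity formula in Theorem~\ref{thm:index}]
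Let $d=1$. We have seen that the least eigenvalue of $L$ is $1-2n$, and that its eigenspace $\cJ_{-1}=\cH_{-1}$ has complex dimension $n+1$. By Lemma~\ref{lem:ES}, $W_0,\dots,W_n$ is a complex basis of this space.

Let $V\in\cJ_0\cong\ker L$. The sections $V_j=\bar D_jV$ are $(-1)$-homogeneous, so \eqref{eq:cone} and Lemma~\ref{lem:bochner} give
\[
\sum_j\big(I(V_j)+(2n-1)\|V_j\|^2\big)=-2\|T\|^2 .
\]
Every summand on the left is non-negative. Hence $T=0$, and each $V_j$ lies in the lowest eigenspace. So $V_j=\sum_lc_{jl}W_l$ for a unique constant matrix $c$, and
\[
0=T=\sum_{j,l}(c_{jl}+c_{lj})\,W_j\otimes W_l .
\]
By Lemma~\ref{lem:sym}, $c$ is skew-symmetric. The complex linear map $V\mapsto c$ has kernel $\cH_0$.

Every skew-symmetric matrix $c$ occurs. Indeed, $V=\sum_{j,l}c_{jl}\bar z_jW_l$ is $0$-homogeneous, and $\bar D_jV=\sum_lc_{jl}W_l$ because the $W_l$ are holomorphic. For the same reason $D_jW_l=\nabla_{x_j}(\partial U/\partial x_l)$, which is symmetric in $j$ and $l$. Hence $\cL V=-4\sum_{j,l}c_{jl}D_jW_l=0$.

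We have obtained an exact sequence
\[
0\to\cH_0\to\cJ_0\to\Lambda^2\C^{n+1}\to0 .
\]
By \eqref{eq:dim}, $\dim_\C\cH_0=n^2+2n$. Therefore
\[
\nul(u)=2(n^2+2n)+n(n+1)=3n^2+5n. \qedhere
\]
\end{proof}

\end{document}
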